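# A cycle-sum approach for multiply transitive sets of permutations and its application to near-minimum coverings

Claude

*Autonomous unpublished manuscript*

**Abstract.** A set of permutations of $n$ symbols is $k$-transitive if every assignment of $k$ symbols to $k$ positions occurs in at least one of its members. For $k=n-d$, such a set contains at least a fraction $1/d!$ of all permutations. The classical covering bound exceeds this by a factor of order $d\log n$, so it says nothing when $d$ is fixed and $n$ is large. This paper removes the dependence on $n$. We attach to almost every permutation a signature of bounded size, computed from sums of random vectors along its cycles, and show that it separates all $d!$ completions of a partial permutation unless one of them is exceptional. As a result, for all $n\ge d\ge2$ there is an $(n-d)$-transitive set with at most $72d^2\ln(2d)\,n!/d!$ members. This is optimal up to the polynomial factor in $d$.

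## 1. Introduction

In many experiments and testing problems, each run is an arrangement of $n$ components in $n$ positions. All $n!$ arrangements can rarely be tried. A natural requirement on a smaller collection is that any $k$ components appear together in any $k$ prescribed positions in at least one run. In the language of permutations, the collection is then a *$k$-transitive set*. The balanced version with $k=2$ is the component orthogonal array of Yang, Sun and Xu (2021).

A $k$-transitive set has at least $n!/(n-k)!$ members. Sets attaining this bound are called sharply transitive, and few are known; see Quistorff (2006) and Müller and Nagy (2011). Groups do not help for large $k$, because the only $6$-transitive groups are the symmetric and alternating groups [Cameron (1999)]. Kuperberg, Lovett and Peled (2017) proved that balanced $k$-transitive sets of size at most $(cn)^{ck}$ exist for an absolute constant $c$. This is useful when $k$ is small compared with $n$.

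We consider the opposite range $k=n-d$. Let $f(n,d)$ be the smallest size of an $(n-d)$-transitive set. Counting, together with the greedy covering theorem of Stein (1974) and Lovász (1975), gives

$$
\frac{n!}{d!}\le f(n,d)\le\Bigl\{1+\ln\binom nd\Bigr\}\frac{n!}{d!}. \tag{1}
$$

For fixed $d$, the upper bound eventually exceeds $n!$. The alternating group gives $f(n,d)\le n!/2$, and a simple count of cycles gives $n!/d$ (Corollary 1 below). We know of no better bound that is uniform in $n$. The question is therefore where, between $1/d!$ and $1/d$, the limit of $f(n,d)/n!$ lies.

We have not seen this question posed in print, but its counterpart for binary strings has a long history. There one asks for the smallest density of a subset of $\{0,1\}^n$ that meets every $d$-dimensional subcube; see Johnson and Entringer (1989), Alon, Krech and Szabó (2007) and, for recent work, Pejić (2026). For many years the best uniform bound was $1/(d+1)$. Ellis, Ivan and Leader (2024) made it exponentially small by labelling the coordinates with random vectors and using linear dependence in a space whose dimension is matched to the weight of the string. We borrow this device, with the number of cycles in place of the weight. We also use the second iterated sum of a sequence of vectors, which is the discrete form of the second iterated integral of Chen (1957).

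Our main result is that $f(n,d)\le 72d^2\ln(2d)\,n!/d!$ for all $n\ge d\ge2$. Thus the counting bound is correct up to a polynomial in $d$, however large $n$ is. Section 2 sets up the notation and defines the signature of a permutation. Section 3 gives three rules and two theorems that describe the signatures of the completions of a partial permutation. Section 4 uses them to construct the transitive sets, and Section 5 summarizes the results and what remains open. All proofs are collected in Section 6.

## 2. Definitions and notation

Throughout, $n\ge d\ge2$, $[n]=\{1,\ldots,n\}$, and $S_n$ is the symmetric group on $[n]$. The number of cycles of $\pi\in S_n$, including fixed points, is denoted by $c(\pi)$.

A *partial permutation* is an injection $\rho:[n]\setminus D\to[n]$, where $D\subseteq[n]$ and $|D|=d$. The $d!$ permutations that extend $\rho$ form a *cell*. A subset of $S_n$ is $(n-d)$-transitive exactly when it meets every cell.

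Consider the directed graph on $[n]$ with arcs $i\to\rho(i)$. All its in-degrees and out-degrees are at most one, and exactly $d$ vertices have out-degree zero. Hence its components are some directed cycles $Z_1,\ldots,Z_m$, where $m\ge0$, and exactly $d$ directed paths $P_1,\ldots,P_d$. A path may consist of a single vertex. For $\sigma\in S_d$, let $\pi_\sigma$ be the extension of $\rho$ that sends the last vertex of $P_a$ to the first vertex of $P_{\sigma(a)}$ for every $a$. The cell is then $\{\pi_\sigma:\sigma\in S_d\}$.

The smallest element of a cycle of $\sigma$ is called its *root*. We write $a\prec_\sigma b$ if $a$ and $b$ lie in the same cycle of $\sigma$, and $a$ comes before $b$ when that cycle is read from its root.

**Example 1.** Let $n=7$ and $d=3$, and let $\rho$ map $1,2,3,5$ to $2,1,4,6$, respectively. There is one cycle $Z_1=(1\,2)$, and the paths are $P_1=(3,4)$, $P_2=(5,6)$ and $P_3=(7)$. The identity of $S_3$ gives the completion $(1\,2)(3\,4)(5\,6)(7)$. The permutations $(1\,2\,3)$ and $(1\,3\,2)$ give $(1\,2)(3\,4\,5\,6\,7)$ and $(1\,2)(3\,4\,7\,5\,6)$.

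For $j\ge0$, define the *window*

$$
\mathcal B_j=\{\pi\in S_n:\ jd+1\le c(\pi)\le jd+2d-1\}.
$$

Every permutation lies in at most two windows. Each window is treated separately, so we fix $j$ and omit it from the remaining notation.

Let $q$ be the power of two with $d\le q<2d$. Put

$$
N=jd+3d-1,\qquad \ell=\min\{N,\,4d-2\}.
$$

Let $V=\mathbb F_q^N$, and fix a subspace $E\subseteq V$ of dimension $\ell$. The dimension of $V$ grows with $j$, whereas that of $E$ is bounded in terms of $d$.

Choose vectors $v_1,\ldots,v_n\in V$, and write $v(X)=\sum_{i\in X}v_i$ for any cycle or path $X$. The *cycle sums* of $\pi$ are the vectors $v(X)$, where $X$ runs over the cycles of $\pi$. Let $U(\pi)$ be their span. A permutation $\pi\in\mathcal B_j$ is called *regular* if

1. its cycle sums are linearly independent, and
2. $U(\pi)+E=V$.

Otherwise it is called *exceptional*.

For a regular $\pi$, put

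$$
W(\pi)=U(\pi)\cap E.
$$

The natural map $E/W(\pi)\to V/U(\pi)$ is an isomorphism. Composing its inverse with the quotient map of $V$ gives a linear map

$$
p_\pi:V\to E/W(\pi).
$$

Its kernel is $U(\pi)$, and its restriction to $E$ is the quotient map.

For a finite sequence $x=(x_1,\ldots,x_s)$ of vectors, define

$$
\Sigma(x)=\sum_t x_t,\qquad \alpha(x)=\sum_{t<u}x_t\otimes x_u .
$$

Then put

$$
A(\pi)=\sum_{(i_1\,\cdots\,i_s)}\alpha\bigl(p_\pi(v_{i_1}),\ldots,p_\pi(v_{i_s})\bigr),
$$

where the sum is over the cycles of $\pi$. This is an element of $\{E/W(\pi)\}\otimes\{E/W(\pi)\}$. Rule 2 below shows that it does not depend on the starting points of the cycles. The pair $(W(\pi),A(\pi))$ is the *signature* of $\pi$.

## 3. Some rules and theorems on the structure of cells

The first rule relates the cycles of a completion to those of $\sigma$.

**Rule 1.** *The cycles of $\pi_\sigma$ are $Z_1,\ldots,Z_m$ and, for each cycle $(a_1\,\cdots\,a_s)$ of $\sigma$, the concatenation of $P_{a_1},\ldots,P_{a_s}$. In particular, $c(\pi_\sigma)=m+c(\sigma)$.*

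This follows directly from the definition of $\pi_\sigma$. It has two immediate consequences.

**Corollary 1.** *Every cell is contained in a window. Moreover, $f(n,d)\le n!/d$.*

The second rule describes $\alpha$ under concatenation.

**Rule 2.** *If $xy$ is the concatenation of sequences $x$ and $y$, then*

$$
\alpha(xy)=\alpha(x)+\alpha(y)+\Sigma(x)\otimes\Sigma(y).
$$

*If $\Sigma(x)+\Sigma(y)=0$, then $\alpha(xy)=\alpha(yx)$.*

Since $p_\pi$ annihilates every cycle sum of $\pi$, the second statement shows that $A(\pi)$ is well defined.

The third rule shows that exceptional permutations can be made rare.

**Rule 3.** *The vectors $v_1,\ldots,v_n$ can be chosen so that at most $|\mathcal B_j|/d!$ members of $\mathcal B_j$ are exceptional.*

A cell is called *regular* if it is contained in $\mathcal B_j$ and all its members are regular. The next theorem says that the signatures in such a cell are determined by an amount of data that does not grow with $n$.

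**Theorem 1.** *For every regular cell, there exist a subspace $W_0\subseteq E$, vectors $e_1,\ldots,e_d\in E$ and a tensor $B\in E\otimes E$ such that the following hold for all $\sigma\in S_d$.*

*(a) $W(\pi_\sigma)=W_0+\operatorname{span}\{\sum_{a\in C}e_a: C\text{ is a cycle of }\sigma\}$.*

*(b) $A(\pi_\sigma)$ is the image of*

$$
B+\sum_{a\prec_\sigma b}e_a\otimes e_b
$$

*under the quotient map $E\to E/W(\pi_\sigma)$, applied in both tensor factors.*

*(c) For $\lambda\in\mathbb F_q^d$, the vector $\sum_a\lambda_ae_a$ belongs to $W(\pi_\sigma)$ if and only if $\lambda$ is constant on every cycle of $\sigma$.*

The set of signatures of the members of a regular cell is called its *signature set*.

**Corollary 2.** *The regular cells of a window have at most*

$$
M=q^{36d^2-34d+8}
$$

*different signature sets.*

Although there are few signature sets, each of them is as large as possible.

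**Theorem 2.** *The $d!$ members of a regular cell have distinct signatures.*

The two parts of the signature play different roles. The subspace $W$ identifies which paths have been joined into a common cycle, and the tensor $A$ identifies their cyclic order.

**Example 2.** Let $d=3$, as in Example 1, and suppose that the cell is regular. Write $W_*$ for the common value of $W(\pi_\sigma)$ on the two $3$-cycles. By Theorem 1(c), the images $\bar e_1,\bar e_2,\bar e_3$ in $E/W_*$ span a plane and sum to zero.

For the identity, $W(\pi_\sigma)/W_*$ is this plane. For the transpositions $(1\,2)$, $(1\,3)$ and $(2\,3)$, it is the line spanned by $\bar e_3$, $\bar e_2$ and $\bar e_1$, respectively. The two $3$-cycles have the same subspace, but their tensors differ by

$$
\bar e_2\otimes\bar e_3-\bar e_3\otimes\bar e_2\ne0 .
$$

Thus all six signatures are different.

An ordinary checksum $\sum_i w(i,\pi(i))$, with values in a fixed finite abelian group, cannot separate the members of every cell. For large $n$, the bipartite Ramsey theorem gives $d$ positions and $d$ values on which $w$ is constant, and the checksum is then constant on the corresponding cells. With the signature, any failure to separate a cell forces one of its members to be exceptional, and exceptional permutations are rare enough to be included without selection.

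## 4. Construction of near-minimum $(n-d)$-transitive sets

For each nonempty window $\mathcal B_j$, we carry out three steps.

1. Choose $v_1,\ldots,v_n$ as in Rule 3.
2. Choose a set $T$ of signatures that meets the signature set of every regular cell.
3. Let $\mathcal F_j$ consist of the exceptional members of $\mathcal B_j$ and the regular members whose signatures belong to $T$.

The union of the sets $\mathcal F_j$ meets every cell. By Corollary 2 and Theorem 2, the second step is a covering problem with at most $M$ sets, each of size $d!$. Its parameters do not involve $n$, which leads to the main result.

**Theorem 3.** *For all integers $n\ge d\ge2$,*

$$
\frac{n!}{d!}\le f(n,d)\le 72\,d^2\ln(2d)\,\frac{n!}{d!}.
$$

The limiting density is therefore determined up to a polynomial factor.

**Corollary 3.** *For fixed $d\ge2$, the ratio $f(n,d)/n!$ is nondecreasing in $n$. Its limit $\delta_d$ satisfies*

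$$
\frac1{d!}\le\delta_d\le\frac{72\,d^2\ln(2d)}{d!}.
$$

*In particular, $\ln\delta_d=-\ln(d!)+O(\ln d)$.*

**Example 3.** Let $d=20$. For every $n\ge20$, Theorem 3 gives an $(n-20)$-transitive set of density less than $4.4\times10^{-14}$. The counting lower bound is about $4.1\times10^{-19}$, while Corollary 1 gives only $0.05$. The greedy bound in (1) is smaller than the bound of Theorem 3 until $\ln n$ is about $5300$, after which it continues to grow without limit. The content of Theorem 3 is thus its uniformity in $n$.

## 5. Summary

This work shows that the counting bound for $(n-d)$-transitive sets of permutations is attained within a factor $O(d^2\log d)$ for every $n$. Section 3 shows that a cell either contains one of a rare set of exceptional permutations, or is mapped injectively into a set of signatures whose size depends only on $d$. Section 4 uses this to replace the original covering problem by one whose parameters do not involve $n$.

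The exact order of $d!\,\delta_d$ is not determined here. It lies between $1$ and $O(d^2\log d)$, and we do not know whether it is unbounded. The construction also makes two random choices, and an explicit version remains open.

## 6. Proofs

### 6.1. Proof of Corollary 1

By Rule 1, the numbers of cycles that occur in a cell are exactly $m+1,\ldots,m+d$. Take $j=\lfloor m/d\rfloor$. Then $m+1\ge jd+1$ and $m+d\le jd+2d-1$, so the cell is contained in $\mathcal B_j$.

These $d$ consecutive numbers represent all residues modulo $d$. Hence each of the $d$ classes of $S_n$ defined by $c(\pi)\bmod d$ meets every cell. The smallest class has at most $n!/d$ members. ∎

### 6.2. Proof of Rules 2 and 3

For Rule 2, separate the pairs $t<u$ in $\alpha(xy)$ into those within $x$, those within $y$, and those with one index in each. This gives the first identity. If $\Sigma(y)=-\Sigma(x)$, then

$$
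\Sigma(x)\otimes\Sigma(y)=-\Sigma(x)\otimes\Sigma(x)=\Sigma(y)\otimes\Sigma(x),
$$

which gives the second.

For Rule 3, choose $v_1,\ldots,v_n$ independently and uniformly from $V$. Fix $\pi\in\mathcal B_j$ and put $c=c(\pi)$. The cycles of $\pi$ are nonempty and disjoint, so its $c$ cycle sums are independent uniform vectors in $V$.

Since $c\le jd+2d-1=N-d$, the probability that these vectors are linearly dependent is at most

$$
\sum_{i=0}^{c-1}q^{i-N}<q^{c-N}\le q^{-d}.
$$

Let $r=N-\ell=\max\{0,jd-d+1\}$ be the codimension of $E$. If $r=0$, then $U(\pi)+E=V$ always holds. If $r>0$, then $c\ge jd+1=r+d$. In this case, $U(\pi)+E\ne V$ requires a nonzero linear functional that vanishes on $E$ and on all the cycle sums. Fewer than $q^r$ nonzero functionals vanish on $E$, and each of them vanishes on all the cycle sums with probability $q^{-c}$. So this event has probability at most $q^{r-c}\le q^{-d}$.

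Therefore $\pi$ is exceptional with probability at most

$$
2q^{-d}\le2d^{-d}\le\frac1{d!},
$$

where we used $d^d\ge2\,d!$ for $d\ge2$. The expected number of exceptional members of $\mathcal B_j$ is at most $|\mathcal B_j|/d!$, and some choice of the vectors does not exceed this expectation. ∎

### 6.3. Proof of Theorem 1

Put $z_h=v(Z_h)$ for $1\le h\le m$ and $s_a=v(P_a)$ for $1\le a\le d$.

First take $\sigma$ to be the identity. By Rule 1, the cycle sums of $\pi_\sigma$ are $z_1,\ldots,z_m,s_1,\ldots,s_d$. This permutation is regular, so

$$
z_1,\ldots,z_m,s_1,\ldots,s_d\ \text{ are linearly independent.} \tag{2}
$$

Next take $\sigma$ to be a $d$-cycle. Then $U(\pi_\sigma)$ equals

$$
U_0=\operatorname{span}\{z_1,\ldots,z_m,\ s_1+\cdots+s_d\}.
$$

This permutation is also regular, so $U_0+E=V$. By choosing images for a basis of $V$, we obtain a linear map $L:V\to E$ with

$$
x-Lx\in U_0\qquad\text{for all }x\in V. \tag{3}
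$$

Define $W_0=U_0\cap E$ and $e_a=Ls_a$. Fix a starting point on each $Z_h$. For $X=Z_h$ or $X=P_a$, let $x_X$ be the sequence of the vectors $Lv_i$, taken in order along $X$. Define

$$
B=\sum_{h=1}^m\alpha(x_{Z_h})+\sum_{a=1}^d\alpha(x_{P_a}).
$$

None of these choices depends on $\sigma$.

Now let $\sigma\in S_d$ be arbitrary, and let $C$ range over its cycles. By Rule 1,

$$
U(\pi_\sigma)=\operatorname{span}\{z_1,\ldots,z_m\}+\operatorname{span}\Bigl\{\sum_{a\in C}s_a\Bigr\}_C. \tag{4}
$$

This space contains $U_0$. Hence (3) gives

$$
U(\pi_\sigma)=U_0+Y_\sigma,\qquad\text{where } Y_\sigma=\operatorname{span}\Bigl\{\sum_{a\in C}e_a\Bigr\}_C\subseteq E .
$$

If $u\in U_0$ and $y\in Y_\sigma$, then $u+y\in E$ if and only if $u\in E$. Therefore $W(\pi_\sigma)=W_0+Y_\sigma$, which proves (a).

For (b), relation (3) and the inclusion $U_0\subseteq U(\pi_\sigma)$ imply

$$
p_{\pi_\sigma}(x)=Lx+W(\pi_\sigma)\qquad\text{for all }x\in V.
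$$

So $A(\pi_\sigma)$ can be computed from the vectors $Lv_i$ in $E$, with the quotient taken at the end. By Rule 2, any starting points may be used.

Start each $Z_h$ at its fixed starting point. It contributes $\alpha(x_{Z_h})$. For a cycle $(a_1\,\cdots\,a_s)$ of $\sigma$ with root $a_1$, start at the first vertex of $P_{a_1}$. Since $\Sigma(x_{P_a})=e_a$, repeated use of Rule 2 shows that this cycle contributes

$$
\sum_{t=1}^s\alpha(x_{P_{a_t}})+\sum_{t<u}e_{a_t}\otimes e_{a_u}.
$$

Summing over all cycles proves (b).

For (c), the vector $\sum_a\lambda_ae_a$ lies in $E$, so it belongs to $W(\pi_\sigma)$ exactly when it belongs to $U(\pi_\sigma)$. By (3), this is equivalent to $\sum_a\lambda_as_a\in U(\pi_\sigma)$. By (2) and (4), the latter holds exactly when $\lambda$ is constant on every cycle of $\sigma$. ∎

### 6.4. Proof of Corollary 2

By parts (a) and (b) of Theorem 1, the signature set of a regular cell is determined by $(W_0,e_1,\ldots,e_d,B)$. Every subspace of $E$ is spanned by a list of $\ell$ vectors, so there are at most $q^{\ell^2}$ choices of $W_0$. There are $q^{d\ell}$ choices of the vectors $e_a$ and $q^{\ell^2}$ choices of $B$. Since $\ell\le4d-2$,

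$$
2\ell^2+d\ell\le36d^2-34d+8 . \qquad ∎
$$

### 6.5. Proof of Theorem 2

Suppose that $\pi_\sigma$ and $\pi_\tau$ have the same signature, and write $W=W(\pi_\sigma)=W(\pi_\tau)$.

By Theorem 1(c), a vector $\lambda\in\mathbb F_q^d$ is constant on the cycles of $\sigma$ if and only if it is constant on the cycles of $\tau$. Applying this to indicator vectors of cycles shows that $\sigma$ and $\tau$ partition $[d]$ in the same way. In particular, they have the same set $R$ of roots.

Let $\bar e_a$ be the image of $e_a$ in $E/W$. The vectors $\bar e_a$ with $a\notin R$ are linearly independent. Indeed, suppose that $\sum_a\lambda_a\bar e_a=0$ and that $\lambda$ vanishes on $R$. By Theorem 1(c), $\lambda$ is constant on every cycle. Each cycle contains a root, so $\lambda=0$.

The equality $A(\pi_\sigma)=A(\pi_\tau)$ and Theorem 1(b) give

$$
\sum_{a\prec_\sigma b}\bar e_a\otimes\bar e_b=\sum_{a\prec_\tau b}\bar e_a\otimes\bar e_b .
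$$

A root precedes exactly the other elements of its cycle, and nothing precedes it. So the terms involving a root are the same on both sides and can be cancelled. The tensors $\bar e_a\otimes\bar e_b$ with $a,b\notin R$ are linearly independent. Comparing their coefficients gives

$$
a\prec_\sigma b\iff a\prec_\tau b\qquad\text{for all }a,b\notin R .
$$

Thus every cycle, read from its root, lists its elements in the same order in $\sigma$ and in $\tau$. Hence $\sigma=\tau$. ∎

### 6.6. Proof of Theorem 3

For a fixed set $D$, the cells partition $S_n$ into $n!/d!$ parts. This proves the lower bound.

For the upper bound, fix a nonempty window $\mathcal B_j$ and vectors as in Rule 3. Put

$$
\theta=\frac{\ln(M\cdot d!)}{d!}.
$$

We claim that the set $T$ in Section 4 can be chosen so that at most $(\theta+1/d!)\,|\mathcal B_j|$ regular permutations have their signatures in $T$.

If $\theta\ge1$, take all signatures. Otherwise, select each signature independently with probability $\theta$. By Theorem 2 and Corollary 2, the probability that the selection misses the signature set of some regular cell is at most

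$$
M(1-\theta)^{d!}\le Me^{-\theta\,d!}=\frac1{d!}.
$$

If no signature set is missed, let $T$ be the selected set. Otherwise, let $T$ be the set of all signatures. In either case $T$ meets every signature set. A given regular permutation has its signature in $T$ with probability at most $\theta+1/d!$. Taking expectations proves the claim.

Adding the exceptional permutations, we obtain

$$
|\mathcal F_j|\le\frac{\ln M+\ln(d!)+2}{d!}\,|\mathcal B_j| .
$$

Since $q\ge d\ge2$, we have $\ln(d!)+2\le(d+3)\ln q\le(34d-8)\ln q$. Therefore

$$
|\mathcal F_j|\le\frac{36d^2\ln q}{d!}\,|\mathcal B_j| .
$$

Let $\mathcal F=\bigcup_j\mathcal F_j$. Each permutation lies in at most two windows and $q<2d$, so

$$
|\mathcal F|\le72\,d^2\ln(2d)\,\frac{n!}{d!}.
$$

Finally, consider any cell. By Corollary 1, it is contained in some $\mathcal B_j$. If one of its members is exceptional for that window, this member belongs to $\mathcal F_j$. Otherwise the cell is regular, and one of its members has its signature in $T$, so it again belongs to $\mathcal F_j$. Hence $\mathcal F$ is $(n-d)$-transitive. ∎

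### 6.7. Proof of Corollary 3

Let $\mathcal F\subseteq S_{n+1}$ be $(n+1-d)$-transitive, with $|\mathcal F|=f(n+1,d)$. For some $y$, at most $|\mathcal F|/(n+1)$ of its members send $n+1$ to $y$. Relabelling the values preserves transitivity, so we may assume that $y=n+1$.

Any partial permutation of $[n]$ with $n-d$ entries, together with $n+1\mapsto n+1$, is extended by one of these members. Their restrictions to $[n]$ therefore form an $(n-d)$-transitive set. Hence $f(n,d)\le f(n+1,d)/(n+1)$, so $f(n,d)/n!$ is nondecreasing. The bounds on its limit follow from Theorem 3. ∎
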